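\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tensor}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hC}{\widehat{C}}
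\newcommand{\hE}{\widehat{E}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\coker}{coker}

\title[Lagrangian fibrations on generalized Kummer varieties]
{A short construction of Lagrangian fibrations on generalized Kummer
varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gulbrandsen proved that a curve of genus $n+1>3$ on an abelian
  surface $A$ gives rise to a rational Lagrangian fibration on the
  generalized Kummer variety $K^nA$. We deduce this from a dimension
  count on the Jacobian of one curve, together with generic
  smoothness. The proof needs neither Yoshioka's structure theorem for
  moduli spaces of sheaves on abelian surfaces, nor an analysis of
  stability under the Fourier-Mukai transform.
\end{abstract}

\maketitle

\section{Introduction}

A nonsingular complex projective variety $X$ is \emph{irreducible
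symplectic} if it is simply connected and $H^0(X,\Omega^2_X)$ is
spanned by an everywhere nondegenerate form. A \emph{fibration} of $X$
over $\PP^m$, where $m>0$, is a surjective morphism $X\to\PP^m$ whose
generic fibre is connected and of positive dimension. By Matsushita
\cite{matsushita}, the generic fibre is then Lagrangian.

\begin{definition}
A map $f\colon X\rto\PP^m$ is a \emph{rational fibration} if $f\circ
g$ is a fibration for some irreducible symplectic variety $X'$ and
some birational map $g\colon X'\rto X$.
\end{definition}

Let $A$ be an abelian surface, let $A^{[n]}$ be its Hilbert scheme of
$n$ points, and let
\begin{equation*}
\sigma\colon A^{[n]}\to A
\end{equation*}
be the summation map. The \emph{Kummer variety} $K^nA=\sigma^{-1}(0)$
is irreducible symplectic of dimension $2n-2$, by Beauville
\cite{beauville}. The other fibres of $\sigma$ are its translates. Our
aim is a simple proof of the following result.

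\begin{theorem}[Gulbrandsen \cite{gulbrandsen}]\label{thm:fib}
Let $n>2$, and let $C$ be a curve of genus $n+1$ on an abelian surface
$A$. Then there is a rational fibration
\begin{equation*}
f\colon K^nA\rto|\hC|\iso\PP^{n-1},
\end{equation*}
where $\hC\in\Pic(\hA)$ is the divisor class dual to $C$.
\end{theorem}

Here a curve is any effective divisor, and the genus is the arithmetic
one, so the hypothesis reads $C^2=2n$. Example \ref{ex:dual} recalls
the definition of $\hC$. We prove the theorem in section
\ref{sec:construction}, and check in section \ref{sec:compare} that
our map $f$ is the one found in \cite{gulbrandsen}. As in that paper,
one obtains a criterion for principally polarized surfaces (see
section \ref{sec:principal}):

\begin{corollary}[Gulbrandsen \cite{gulbrandsen}]\label{cor:principal}
Suppose that $\NS(A)$ is generated by a principal polarization, and
let $n>2$. The following conditions are equivalent:
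\begin{enumerate}
\item There is a rational fibration $K^nA\rto\PP^{n-1}$.
\item Some nonzero divisor class on $K^nA$ is isotropic for the
  Beauville-Bogomolov form.
\item $n$ is the square of an integer.
\end{enumerate}
\end{corollary}

The original proof is the shortest one we know in the literature. It
shows that the Fourier-Mukai transform of a generic twisted ideal
sheaf $\sI_\xi(C)$ is a one dimensional sheaf, proves that this sheaf
is pure and stable, and compares the Albanese maps of two moduli
spaces. It then invokes Yoshioka's theorem \cite[thms.~0.1 and
0.2]{yoshioka}, which rests on a substantial deformation argument, to
see that the second moduli space is irreducible and has irreducible
symplectic Albanese fibres. More general existence theorems are due to
Yoshioka \cite{yoshioka2} and Matsushita \cite{matsushita2}, and
proofs of the hyperk\"ahler SYZ conjecture have appeared in the recent
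preprints \cite{engelmauri, openai}. These use heavier methods, and
play no role here.

We make two changes. First, we start from a line bundle on a
nonsingular curve in $\hA$, which is trivially stable, and see from a
dimension count that its transform is generically a twisted ideal
sheaf. Second, we obtain $X'$ as a generic fibre of a morphism to an
abelian variety. It is irreducible symplectic because it has trivial
canonical bundle and is birational to $K^nA$. This removes the
stability analysis, the computation of Albanese maps and Yoshioka's
theorem. About the moduli space of one dimensional sheaves we use only
that it is fine, projective, nonsingular and symplectic. We also treat
the case where $|\hC|$ has no nonsingular member, to which the
connectedness argument in the preprint version of \cite{gulbrandsen}
does not apply.

Several ingredients come from earlier work. The birational map is the
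inverse of Gulbrandsen's. The dimension count is the borderline case
$d=n-1$ of one that Debarre \cite[sec.~3]{debarre} made for line
bundles of degree $d<n-1$. Yoshioka \cite[sec.~3.1]{yoshioka} derives
torsion freeness of a transform from finiteness of the locus where
cohomology jumps, for sheaves (rank zero included) whose first Chern
class generates $\NS(A)$. Debarre \cite{debarre} also uses the
extension of rational maps to abelian varieties, and the birational
invariance of irreducibility for symplectic varieties. The description
of the fibres inside Jacobians is found in \cite{debarre,
gulbrandsen}, and the fibration in section \ref{sec:product} is found
in \cite[sec.~2.2]{thesis} and \cite[lemma~10]{sawon}. What we add is
the observation that these elementary steps suffice to prove the
theorem, for every $A$ and $C$.

\section{Preparation}

All varieties are over $\CC$ and all sheaves are coherent. Translation
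by a point $a$ is written $T_a$. We let $\sP$ be the normalized
Poincar\'e bundle on $A\times\hA$. Points $x\in\hA$ and $a\in A$ thus
give line bundles $\sP_x$ on $A$ and $\sP_a$ on $\hA$. Throughout, $C$
is as in theorem \ref{thm:fib} and $\sL=\OO_A(C)$. Being effective
with positive square on an abelian surface, $C$ is ample, and
$\chi(\sL)=n$.

This section collects the standard results that we quote.

\subsection{The Fourier-Mukai transform}

Let $\Phi\colon D^b(A)\to D^b(\hA)$ and $\Psi\colon D^b(\hA)\to
D^b(A)$ be the integral functors with kernels $\sP$ and $\sP^{-1}$,
respectively. We write Chern characters as triples $(r,c_1,\chi)$.

\begin{theorem}[Mukai {\cite[thm.~2.2]{mukai}, \cite[prop.~1.17]{mukai2}}]
\label{thm:fm}
The functors $\Phi[1]$ and $\Psi[1]$ are mutually inverse
equivalences. If $H^2(A,\ZZ)$ and $H^2(\hA,\ZZ)$ are identified by
Poincar\'e duality, then $\Phi$ and $\Psi$ both act on Chern
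characters by $(r,c,\chi)\mapsto(\chi,-c,r)$.
\end{theorem}

\begin{example}\label{ex:dual}
The transform $\Phi(\sL)$ is a vector bundle of rank $n$, with fibres
$H^0(\sL\tensor\sP_x)$. The \emph{dual class} $\hC$ is defined by
\begin{equation*}
\OO_{\hA}(\hC)=(\det\Phi(\sL))^{-1},
\end{equation*}
so $[\hC]$ is Poincar\'e dual to $[C]$. The isogeny $A\to\hA$ defined
by $\sL$ has degree $n^2$ and pulls $\Phi(\sL)$ back to
$(\sL^{-1})^{\oplus n}$ \cite[prop.~3.11]{mukai}. Hence it pulls $\hC$
back to $nC$. It follows that $\hC$ is ample, $\hC^2=2n$ and
$|\hC|\iso\PP^{n-1}$.
\end{example}

\subsection{Moduli of one dimensional sheaves}

Fix any polarization of $\hA$. A pure one dimensional sheaf is
\emph{stable} if all its nonzero proper subsheaves have smaller slope
$\chi/\deg$. This clearly holds for a line bundle on a connected
nonsingular curve.

\begin{theorem}[Simpson \cite{simpson}, Mukai \cite{mukai3}]
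\label{thm:moduli}
The stable sheaves on $\hA$ with Chern character $(0,[\hC],-1)$ have a
fine projective moduli space $M_{\hA}(0,[\hC],-1)$. It is nonsingular
of pure dimension $2n+2$ and carries a symplectic form.
\end{theorem}

The general theory applies in this form because $\chi=-1$. Indeed, a
subsheaf $\sG\subset\sF$ of equal slope has
$\deg\sG=-\chi(\sG)\deg\sF$, which forces $\sG=\sF$. So semistable
sheaves are stable. A universal sheaf exists by
\cite[thm.~4.6.5]{huybrechtslehn}.

The \emph{support} of such a sheaf $\sF$ will mean the curve defined
by its Fitting ideal. It belongs to $|\det\sF|$, and its formation
commutes with base change. If the support is a nonsingular curve $D$,
then $D$ is connected of genus $n+1$, and $\sF$ is a line bundle of
degree $n-1$ on $D$.

\subsection{Linear systems}

A line bundle on a product $E_1\times E_2$ of elliptic curves has
\emph{bidegree} $(d_1,d_2)$ if it is of the form $\sN_1\boxtimes\sN_2$
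with $\deg\sN_i=d_i$.

\begin{proposition}[{\cite[secs.~4.1 and 10.1]{birkenhakelange}}]
\label{prop:bpf}
An ample line bundle with $\chi=n>2$ on an abelian surface is base
point free, unless the surface can be written as a product of elliptic
curves on which the bundle has bidegree $(n,1)$.
\end{proposition}

\section{Construction}\label{sec:construction}

Until section \ref{sec:product} we assume that $|\hC|$ is base point
free, so that it has a nonsingular member by Bertini's theorem.

The plan is to show that $\Psi[1]$ maps a component $M$ of
$M_{\hA}(0,[\hC],-1)$ birationally onto $A^{[n]}\times\hA$. We then
find a model of $K^nA$ inside $M$, and fibre it by sending a sheaf to
its support.

\subsection{The weak index property}

For $\sF\in M_{\hA}(0,[\hC],-1)$, put
\begin{equation*}
Z(\sF)=\{a\in A\mid H^0(\sF\tensor\sP_a^{-1})\ne0\}.
\end{equation*}

\begin{lemma}\label{lem:finite}
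The sheaves $\sF$ with nonsingular support and finite $Z(\sF)$ form a
nonempty open subset $U$ of $M_{\hA}(0,[\hC],-1)$.
\end{lemma}

\begin{proof}
Both conditions are open, the second by semicontinuity of cohomology
and of the fibre dimension of a proper map. Take a nonsingular
$D\in|\hC|$ and consider
\begin{equation*}
D^{n-1}\times A\to\Pic^{n-1}(D),\qquad
(p_1,\dots,p_{n-1},a)\mapsto\OO_D(\textstyle\sum p_i)\tensor\sP_a.
\end{equation*}
Source and target have dimension $n+1$, so the fibre over a generic
$\sF$ is finite or empty. The image of this fibre in $A$ is $Z(\sF)$.
\end{proof}

Choose a connected component $M$ of the moduli space that meets $U$,
and replace $U$ by $U\cap M$. Recall that
$(\xi,x)\mapsto\sI_\xi\tensor\sL\tensor\sP_x$ identifies
$A^{[n]}\times\hA$ with the moduli space of torsion free sheaves on
$A$ with Chern character $(1,[C],0)$.

\begin{lemma}\label{lem:open}
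The functor $\Psi[1]$ defines an open immersion $U\to
A^{[n]}\times\hA$.
\end{lemma}

\begin{proof}
The sheaves $\sF\tensor\sP_a^{-1}$ have cohomology in degrees $0$ and
$1$ only. By cohomology and base change \cite[sec.~5]{mumford}, the
transform of the universal sheaf is therefore represented, locally on
$U\times A$ and compatibly with base change, by a map of vector
bundles $u\colon\sV^0\to\sV^1$.

Restrict $u$ to a slice $\{\sF\}\times A$. Its kernel on the fibre at
$a$ is $H^0(\sF\tensor\sP_a^{-1})$, so off the finite set $Z(\sF)$ it
embeds $\sV^0$ as a subbundle. Thus $u$ is injective on the slice, and
its cokernel $\Psi(\sF)[1]$ is a sheaf whose torsion has finite
support. But a local section of $\sV^1$ that lies in $\sV^0$ off a
finite set lies in $\sV^0$ everywhere, by Hartogs' theorem. So
$\Psi(\sF)[1]$ is torsion free. Its Chern character is $(1,[C],0)$ by
theorem \ref{thm:fm}.

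Since $u$ is injective on every slice, $\coker u$ is flat over $U$,
and we get a morphism $U\to A^{[n]}\times\hA$. It is injective because
$\Psi$ is an equivalence. Both sides are nonsingular varieties of
dimension $2n+2$, so it is an open immersion by Zariski's main
theorem.
\end{proof}

\subsection{The symplectic model}

A rational map from a nonsingular variety to an abelian variety is
regular \cite[sec.~4.9]{birkenhakelange}. The restriction of
$\sigma\times1_{\hA}$ to $U$ therefore extends to a surjective
morphism
\begin{equation*}
\alpha\colon M\to A\times\hA.
\end{equation*}
Let $X'$ be a generic fibre of $\alpha$.

\begin{lemma}\label{lem:model}
The fibre $X'$ is irreducible symplectic, and $X'\cap U$ is identified
with a dense open subset of a translate of $K^nA$.
\end{lemma}

\begin{proof}
By generic smoothness, $X'$ is nonsingular of pure dimension $2n-2$,
with trivial normal bundle. As $M$ is symplectic, adjunction shows
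that the canonical bundle of $X'$ is trivial.

The set $M\setminus U$ has dimension at most $2n+1$, so it meets a
generic fibre in dimension at most $2n-3$. Hence $X'\cap U$ is dense
in $X'$. By lemma \ref{lem:open} it is also open in a fibre of
$\sigma\times1_{\hA}$. So $X'$ is irreducible and birational to
$K^nA$.

The fundamental group and the space of holomorphic $2$-forms are
birational invariants of nonsingular projective varieties. Thus $X'$
is simply connected, and $H^0(\Omega^2_{X'})$ is spanned by a
generically nondegenerate form $\omega$. Now $\omega^{n-1}$ is a
nonzero section of a trivial line bundle, so it vanishes nowhere.
\end{proof}

\subsection{The fibration}\label{sec:fibration}

As $X'$ is compact and simply connected, every morphism from $X'$ to
an abelian variety is constant. Consequently the classes
\begin{equation*}
\sN=\det\sF\in\Pic(\hA)\qquad\text{and}\qquad\det\Psi(\sF)\in\Pic(A)
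\end{equation*}
are independent of $\sF\in X'$. The bundle $\sN$ is algebraically
equivalent to the ample bundle $\OO_{\hA}(\hC)$, and hence is a
translate of it. Taking supports gives a morphism
\begin{equation*}
f'\colon X'\to|\sN|\iso|\hC|.
\end{equation*}

\begin{lemma}\label{lem:fibration}
The morphism $f'$ is a fibration.
\end{lemma}

\begin{proof}
Let $D\in|\sN|$ be any nonsingular curve in the image of $f'$. There
is one, since $X'$ meets $U$. Let $s\colon\Pic^0(D)\to\hA$ be the
homomorphism that adds up the points of a divisor. On lattices it is
the map $H_1(D,\ZZ)\to H_1(\hA,\ZZ)$, which is onto by the Lefschetz
hyperplane theorem. Therefore $s$ is surjective with connected kernel,
and $\ker s$ is an abelian variety of dimension $n-1$.

Fix $\sF\in f'^{-1}(D)$. Every other point of this fibre has the form
$\sF(\delta)$, with $\delta$ a divisor of degree zero on $D$. For a
point $p$ we have $\Psi(\OO_p)=\sP_p^{-1}$, so adding and removing one
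point at a time gives
\begin{equation*}
\det\Psi(\sF(\delta))\iso\det\Psi(\sF)\tensor\sP_{s(\delta)}^{-1}.
\end{equation*}
Thus $s(\delta)=0$, that is, $f'^{-1}(D)\subseteq\sF\tensor\ker s$.
The right hand side is irreducible of dimension $n-1$. The left hand
side is closed, of dimension at least $\dim X'-\dim|\sN|=n-1$. Hence
they are equal.

Having a fibre of dimension $n-1$, the proper map $f'$ is surjective.
So the fibre over every nonsingular $D\in|\sN|$ is irreducible of
dimension $n-1$.
\end{proof}

Lemmas \ref{lem:model} and \ref{lem:fibration} prove theorem
\ref{thm:fib} when $|\hC|$ is base point free.

\subsection{Products of elliptic curves}\label{sec:product}

In the remaining case, proposition \ref{prop:bpf} lets us write
$A=E_1\times E_2$ so that $\OO_{\hA}(\hC)=\sN_1\boxtimes\sN_2$ has
bidegree $(n,1)$ on $\hE_1\times\hE_2$. Then
$|\hC|\iso|\sN_1|$, and a suitable isomorphism of curves
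$E_1\iso\hE_1$ identifies this with the linear system $|n\cdot0|$ on
$E_1$. Pushing cycles forward to $E_1$ defines a morphism
\begin{equation*}
f\colon K^nA\to|n\cdot0|\iso|\hC|.
\end{equation*}
Its fibre over a reduced divisor $\sum u_i$ consists of the subschemes
$\{(u_i,v_i)\}$ with $\sum v_i=0$. This is a copy of $E_2^{n-1}$, so
$f$ is a fibration. The proof of theorem \ref{thm:fib} is complete.

\subsection{Principally polarized surfaces}\label{sec:principal}

For completeness we recall from \cite{gulbrandsen} how corollary
\ref{cor:principal} follows. Let $H$ be the principal polarization and
$q$ the Beauville-Bogomolov form.

Given (1), the hyperplane class pulls back to a nonzero class on $X'$
with vanishing top power. It is isotropic, since the top power is a
nonzero multiple of $q^{n-1}$. Birational maps preserve $q$ and
divisor classes \cite[lemma~2.6]{huybrechts}, whence (2). Next,
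$\NS(K^nA)=\ZZ H\oplus\ZZ\epsilon$ with
$q(rH+t\epsilon)=2r^2-2nt^2$ \cite[sec.~4.3]{yoshioka}, so (2) implies
(3). Finally, if $n=m^2$, then theorem \ref{thm:fib} with $C=mH$ gives
(1).

\section{On the curve attached to a subscheme}\label{sec:compare}

This section is not needed for the existence of $f$. Its purpose is to
identify $f$ with the canonical map of \cite{gulbrandsen}.

For $\xi\in K^nA$, restriction of sections gives a map of rank $n$
bundles
\begin{equation*}
e_\xi\colon\Phi(\sL)\to\Phi(\sL|_\xi),
\end{equation*}
whose cone is $\Phi(\sI_\xi\tensor\sL)[1]$. The target is an iterated
extension of the $\sP_a$ with $a\in\xi$, so its determinant
$\sP_{\sigma(\xi)}$ is trivial. If $\det e_\xi\ne0$, its divisor is
therefore a curve $D_\xi\in|\hC|$. This curve is the support of
$\coker e_\xi$, and its points are the $x$ with
$H^0(\sI_\xi\tensor\sL\tensor\sP_x)\ne0$. Gulbrandsen's map is
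$\xi\mapsto D_\xi$.

\begin{proposition}
The identifications in section \ref{sec:construction} can be chosen so
that $f(\xi)=D_\xi$ for generic $\xi\in K^nA$.
\end{proposition}

\begin{proof}
In the base point free case, write $X'=\alpha^{-1}(a,x)$. Choose $b\in
A$ with $nb=-a$, and $y\in\hA$ with
$T_b^*\sL\tensor\sP_y\iso\sL\tensor\sP_x$. For $\sF\in X'\cap U$ we
then have
\begin{equation*}
\Psi(\sF)[1]\iso T_b^*(\sI_\xi\tensor\sL)\tensor\sP_y
\end{equation*}
with $\xi\in K^nA$, and $\sF\mapsto\xi$ is the birational map of lemma
\ref{lem:model}. Since $\Phi$ exchanges translations and twists
\cite[(3.1)]{mukai}, we find
\begin{equation*}
\sF\iso T_y^*\bigl(\Phi(\sI_\xi\tensor\sL)[1]\tensor\sP_b^{-1}\bigr).
\end{equation*}
So $e_\xi$ is injective and $\sF$ has support $T_y^*D_\xi$. It remains
to use $T_y^*$ as the identification $|\hC|\iso|\sN|$.

In the product case, Poincar\'e duality interchanges the two degrees,
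so $\sL=\sL_1\boxtimes\sL_2$ has bidegree $(1,n)$. Let
$\xi=\{(u_i,v_i)\}$, with the $u_i$ distinct and the $v_i$ distinct.
At $x=(x_1,x_2)$, take bases $\theta$ of $H^0(\sL_1\tensor\sP_{x_1})$
and $t_1,\dots,t_n$ of $H^0(\sL_2\tensor\sP_{x_2})$. Then
\begin{equation*}
\det e_\xi(x)=\theta(u_1)\cdots\theta(u_n)\cdot\det(t_j(v_i)).
\end{equation*}
The factor $\theta(u_i)$ vanishes exactly when $x_1=\iota(u_i)$, where
$\iota\colon E_1\to\hE_1$ is the isomorphism
$u\mapsto\OO_{E_1}(u)\tensor\sL_1^{-1}$. As $\sum v_i=0$, the last
factor vanishes exactly when $x_2$ is the point
$z=\OO_{E_2}(n\cdot0)\tensor\sL_2^{-1}$. Hence
\begin{equation*}
D_\xi=\sum_i\{\iota(u_i)\}\times\hE_2+\hE_1\times\{z\}.
\end{equation*}
No multiplicities occur, because the right hand side already has
bidegree $(n,1)$. This is $f(\xi)$, if we use $\iota$ in section
\ref{sec:product}.
\end{proof}

\end{document}
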